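\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A short construction of Brill-Noether loci]
{A short construction of Brill-Noether loci in moduli spaces of vector bundles}
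\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a moduli space of stable vector bundles on a smooth
projective variety, all of them with $H^i(E)=0$ for $i\ge 2$. Costa
and Mir\'o-Roig showed that the loci $W^k=\{E\in M \mid h^0(E)\ge k\}$
are determinantal, bounded their dimension from below, and placed
$W^{k+1}$ in the singular locus of $W^k$. We derive their theorem from
the cohomology sequence of $0\to\fm\to A\to A/\fm\to 0$, where $A$ is a
local ring of the parameter space. The proof needs no auxiliary
divisor, no complex of vector bundles and no theory of determinantal
varieties. The space $M$ need not be fine, reduced or irreducible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth projective variety $X$ and an ample line bundle $H$ on it.
The $H$-stable vector bundles of rank $r$ with Chern classes
$c_1,\dots,c_s$ are parameterized by a quasi-projective scheme
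$M=M_{X,H}(r;c_1,\dots,c_s)$, and they share one Euler characteristic
$\chi$. Brill-Noether theory studies the loci
\[ W^k=\{E\in M \mid h^0(E)\ge k\}. \]
For line bundles on a curve, the theory starts from the fact that these
loci are determinantal (\cite{ACGH}; Chapter IV). Costa and
Mir\'o-Roig (\cite{CM}; Theorem 2.3) extended this fact to all ranks
and dimensions, assuming that the bundles have no cohomology in degrees
$\ge2$. They deduced that the components of $W^k$ have codimension at
most $k(k-\chi)$, and that $W^{k+1}\subset\Sing(W^k)$ if $W^k\ne M$.
Later work on surfaces is surveyed in \cite{CHN}.

The proofs that we know begin by building a complex of vector bundles
which computes the cohomology of every member of a family. In
\cite{CM}, as in \cite{ACGH} for curves and in \cite{Ma}; \S5.5 for K3
surfaces, one chooses a divisor $D$ which is positive enough for the
whole family. The theorem on cohomology and base change then turns the
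maps $H^0(E(D))\to H^0(E(D)|_D)$ into a morphism of vector bundles.
Fitting ideals remove the dependence on $D$, and the assertions on
dimension and singularities are taken from the theory of determinantal
varieties. Nugent \cite{Nu} defines Fitting ideals of complexes and
proves their invariance under quasi-isomorphism. With this additional
machinery he constructs the loci even without the vanishing hypothesis.

Our purpose is to show that the complex can be dispensed with. For a
family $\cE$ with projection $\nu$ to its base, the theorem follows
from one local statement:
\begin{center}
\emph{near a bundle $E$, the sheaf $R^1\nu_*\cE$ has $h^1(E)$
generators and $h^0(E)$ relations.}
\end{center}
Both numbers can be read from a single exact sequence, (\ref{key})
below. The matrix of relations vanishes at $E$, and this makes the
support, the dimension bound and the singularities a matter of a few
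lines each. Besides the existence of $M$ and of its local universal
family, we use the coherence of direct images, their compatibility with
flat pull-back, descent of closed subschemes and basic commutative
algebra. We do not invoke semicontinuity, uniform Serre vanishing, the
theorem on cohomology and base change, or any theorem on determinantal
varieties.

The ingredients are classical, and we claim only the shorter route. The
description of $W^k$ by a Fitting ideal of $R^1\nu_*\cE$ is already in
\cite{ACGH}, \cite{Ma} and \cite{CM}. The local statement above is a
known consequence of the existence of Grothendieck's complex in its
minimal form (see \cite{Mu}; \S5 and \cite{EiS}). The right exactness
argument which opens our direct proof of it is also Grothendieck's (see
\cite{Ha}; III.12). The dimension count uses the familiar device of
intersecting with a graph, and the argument for singularities is a form
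of the usual tangent space computation (\cite{ACGH}; II.2, \cite{Nu}).

\vskip 2mm
The paper has two further sections. Section 2 contains the whole proof.
The statement in \cite{CM} tacitly treats $M$ as an irreducible variety
and, in the dimension bound, tacitly excludes $0<k<\chi$. Theorem
\ref{main} contains that statement and gives its correct form for
arbitrary $M$ and $k$. Section 3, which the proof does not use, shows by
examples that the printed statement is false without these conventions.

\vskip 2mm\noindent{\bf Notation:} The ground field $K$ is
algebraically closed of characteristic zero. Parameter schemes are of
finite type over $K$, and their points are closed points. We write
$\dim_pS=\dim\cO_{S,p}$ and let $\nu:X\times S\to S$ be the projection.
For a sheaf $\cE$ on $X\times S$ we put $E_p=\cE|_{X\times\{p\}}$.
Stability means slope stability.

\section{Construction of the loci}

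In this section we construct $W^k$ and prove its properties. We first
fix the terminology and state the facts about $M$ that we need.

\begin{definition}\label{def}
Let $\phi:\cF_1\to\cF_0$ be a morphism of vector bundles on a scheme
$S$. The {\bf determinantal scheme} $S_\ell(\phi)\subset S$ is defined
by the minors of $\phi$ of size $\ell+1$, so its points are those where
$\rank\phi\le\ell$. Minors of size $\le0$ generate the unit ideal, and
minors too large for the matrix generate the zero ideal. If $\cN$ is
the cokernel of $\phi$, the {\bf Fitting ideal} $\Fitt_j(\cN)$ is
generated by the minors of size $\rank\cF_0-j$.
\end{definition}

By Fitting's lemma, $\Fitt_j(\cN)$ does not depend on the presentation.
It is therefore defined for every coherent sheaf, and it commutes with
pull-back (\cite{Ei}; 20.4 and 20.5). It is zero for $j<0$.

\begin{remark}\label{cover}
(1) The construction of $M$ provides a surjective \'etale morphism
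$u:S\to M$ and a vector bundle $\cE$ on $X\times S$ with two
properties: $E_p$ is the bundle $u(p)$ for every $p\in S$, and the two
pull-backs of $\cE$ to $X\times(S\times_MS)$ are isomorphic locally on
$S\times_MS$ (\cite{Si}; Theorem 1.21, see also \cite{HL}; Corollary
4.3.5). If $M$ is fine, we take $S=M$.

(2) A closed subscheme of $S$ whose two inverse images in $S\times_MS$
agree is the inverse image of a unique closed subscheme of $M$
(\cite{SGA}; VIII, 1.9).
\end{remark}

We now count generators and relations.

\begin{proposition}\label{presentation}
Let $S$ be any parameter scheme and let $\cE$ be a coherent sheaf on
$X\times S$, flat over $S$. Let $p\in S$ satisfy $H^i(E_p)=0$ for
$i\ge2$, and put $a=h^0(E_p)$, $b=h^1(E_p)$. Then on some open
neighborhood $U$ of $p$ there is an exact sequence
\[ \cO_U^{\,a}\xrightarrow{\ \phi\ }\cO_U^{\,b}\longrightarrow
R^1\nu_*\cE|_U\longrightarrow0 \qquad\text{with }\ \phi(p)=0. \]
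\end{proposition}

\begin{proof}
Let $A=\cO_{S,p}$, with maximal ideal $\fm$ and residue field $K$. For
a finitely generated $A$-module $Q$ put
\[ T^i(Q)=H^i(X\times\Spec A,\ \cE\otimes_AQ). \]
These modules are finitely generated (\cite{Ha}; III.5.2), and a finite
affine cover of $X$ shows that $T^i=0$ for $i\gg0$. Since $\cE$ is
flat, a short exact sequence of modules gives a long exact sequence of
the $T^i$. We have $T^i(K)=H^i(E_p)$, and $N:=T^1(A)$ is the stalk of
$R^1\nu_*\cE$ at $p$.

Suppose that $T^{i+1}=0$. Then $T^i$ is right exact. The natural map
$T^i(A)\otimes Q\to T^i(Q)$ is bijective for free $Q$, hence for every
$Q$, by taking a presentation. If moreover $i\ge2$, then
$T^i(A)\otimes K=H^i(E_p)=0$, so $T^i=0$ by Nakayama's lemma.
Descending induction gives $T^2=0$ and $T^1(Q)=N\otimes Q$.

The long exact sequence of $0\to\fm\to A\to K\to0$ therefore ends with
\begin{equation}\label{key}
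H^0(E_p)\longrightarrow N\otimes\fm\longrightarrow N\longrightarrow
H^1(E_p)\longrightarrow0,
\end{equation}
where the middle map is multiplication. Thus $N/\fm N$ has dimension
$b$. Lifting a basis, we get $0\to R\to A^b\to N\to0$ with
$R\subset\fm A^b$. Computing $\Tor_1^A(N,K)$ first from this sequence
and then from $0\to\fm\to A\to K\to 0$, we find
\[ R/\fm R\cong\Tor_1^A(N,K)\cong\ker(N\otimes\fm\to N). \]
By (\ref{key}), the last module is a quotient of $H^0(E_p)$. So $R$ is
generated by $a$ elements, some of which may be zero. They are the
columns of a presentation $A^a\to A^b\to N\to0$ with entries in $\fm$.
As $R^1\nu_*\cE$ is coherent, this presentation extends to a
neighborhood of $p$.
\end{proof}

\begin{theorem}\label{main}
Let $M=M_{X,H}(r;c_1,\dots,c_s)$ and suppose that $H^i(E)=0$ for all
$E\in M$ and all $i\ge2$. For each $k\ge0$ there is a closed subscheme
$W^k\subset M$ with the following properties.
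\begin{itemize}
\item[(i)] $\Supp(W^k)=\{E\in M\mid h^0(E)\ge k\}$, and $W^k$ is the
determinantal scheme of a morphism of vector bundles. The morphism
exists globally if $M$ is fine, and \'etale locally in general.
\item[(ii)] If $k\le\chi$, then $W^k=M$. If $k\ge\chi$, then
\[ \dim_EW^k\ge\dim_EM-k(k-\chi)\qquad\text{for every }E\in W^k. \]
In particular, if $k\ge\chi$ and $M$ has pure dimension, every
irreducible component of $W^k$ has dimension at least
$\dim M-k(k-\chi)$.
\item[(iii)] If $W^k$ is non-singular at a point of $W^{k+1}$, then
$W^k$ coincides with $M$ near that point. Hence
\[ W^{k+1}\subset\Sing(W^k) \]
provided that $W^k$ contains no irreducible component of $M$. When $M$
is a variety, this proviso just says $W^k\ne M$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $u:S\to M$ and $\cE$ as in Remark \ref{cover}. Put
$\cN=R^1\nu_*\cE$ and let $V^k\subset S$ be defined by
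$\Fitt_{k-\chi-1}(\cN)$. Direct images commute with flat pull-back
(\cite{Ha}; III.9.3), so the two pull-backs of $\cN$ to $S\times_MS$
are locally isomorphic and have the same Fitting ideals. Hence
$V^k=u^{-1}(W^k)$ for a unique closed subscheme $W^k\subset M$. Local
dimension, non-singularity and the vanishing of an ideal near a point
can all be tested on an \'etale cover, so we may argue with
$V^k\subset S$.

Fix $p\in S$ and let $a$, $b$, $U$, $\phi$ be as in Proposition
\ref{presentation}. Since $\chi=a-b$, the ideal of $V^k$ on $U$ is
generated by the minors of $\phi$ of size $b-(k-\chi-1)=a-k+1$. Thus
\begin{equation}\label{local}
V^k\cap U=U_{a-k}(\phi),\qquad \phi(p)=0.
\end{equation}

(i) By (\ref{local}), $V^k$ is determinantal on $U$, and it contains
$p$ exactly when $a\ge k$. If $S=M$, then $S$ is quasi-projective, so
$\cN$ is the cokernel of a morphism $\psi:\cF_1\to\cF_0$ of vector
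bundles on all of $M$. By definition, $W^k=M_\ell(\psi)$ with
$\ell=\rank\cF_0-k+\chi$.

(ii) If $k\le\chi$, the Fitting ideal is zero. Let $k\ge\chi$ and
$p\in V^k$, so that $0\le a-k\le\min(a,b)$. Let $Y$ be the scheme of
$b\times a$ matrices of rank at most $a-k$. Choosing the first $a-k$
columns independent and the other $k$ in their span, we see that
\[ \dim Y\ge(a-k)b+k(a-k)=ab-k(k-\chi). \]
Since $Y$ is a cone, $\dim_0Y=\dim Y$. By (\ref{local}), the map
$t\mapsto(t,\phi(t))$ sends $p$ to $(p,0)$ and identifies $V^k\cap U$
with
\[ \{(t,B)\in U\times Y\mid B=\phi(t)\}. \]
This is cut out in $U\times Y$ by $ab$ equations, so Krull's principal
ideal theorem gives
\[ \dim_pV^k\ge\dim_pS+\dim Y-ab\ge\dim_pS-k(k-\chi). \]
To bound a component of $W^k$, apply this at a point which lies on no
other component.

(iii) Let $p\in V^{k+1}$ and let $I$ be the ideal of $V^k$ in the local
ring $(A,\fm)$ of $S$ at $p$. The minors which generate $I$ have size
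$a-k+1\ge2$ and entries in $\fm$, so $I\subset\fm^2$. If $A/I$ is
regular, then
\[ \dim A\ge\dim A/I=\dim_K\fm/\fm^2\ge\dim A. \]
So $A$ is regular, hence a domain, and $\dim A/I=\dim A$ forces $I=0$.
Then $W^k$ coincides with $M$ near $u(p)$, and it contains every
component of $M$ through that point.
\end{proof}

\begin{remark}
(1) These are the schemes of \cite{CM}. The morphism $\gamma$ used
there goes from a bundle of some rank $e$ to one of rank $e-\chi$ and
has cokernel $\cN$. Its minors of size $e-k+1$ thus generate
$\Fitt_{k-\chi-1}(\cN)$. When $M$ is not fine, the construction of
\cite{CM} is likewise local.

(2) The theorem does not require $\rank\cF_1-\rank\cF_0=\chi$, but this
is useful for applying Porteous' formula on a fine moduli space. It can
also be arranged with Proposition \ref{presentation}. For a finite set
$Z\subset X$, the sheaf $\cK=\ker(\cE\to\cE|_{Z\times M})$ is flat over
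$M$, and its fibers $E\otimes I_Z$ have no cohomology in degrees
$\ge2$. The sets $\{E\mid H^0(E\otimes I_Z)\ne0\}$ are closed, by the
argument for (i). They shrink as $Z$ grows and have no common point, so
one of them is empty. For that $Z$, the proposition with $a=0$ shows
that $R^1\nu_*\cK$ is locally free of rank $r|Z|-\chi$. We may then
take for $\psi$ the connecting map
$\nu_*(\cE|_{Z\times M})\to R^1\nu_*\cK$.
\end{remark}

\section{Brill-Noether loci and the tacit hypotheses}

Read literally, Theorem 2.3 of \cite{CM} asserts the bound
$\dim M-k(k-\chi)$ for all $M$ and all $k\ge0$, and the inclusion
$W^{k+1}\subset\Sing(W^k)$ as soon as $W^k\ne M$. In this section we
check that none of the three qualifications in Theorem \ref{main} can
be dropped, whatever subscheme structure is put on $W^k$. We take
$K=\mathbb C$.

The first example concerns the condition $k\ge\chi$.

\begin{example}
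Let $M$ parameterize stable bundles of rank $2$ and degree $2g$ on a
curve of genus $g\ge2$. Then $\chi=2$, so every bundle has a section.
For $k=1$ the literal bound would give $\dim M\ge\dim M+1$.
\end{example}

The second shows that $\dim_EM$ cannot be replaced by $\dim M$ in
general.

\begin{example}
Let $X=C_1\times C_2$ be a product of curves of genera $2\le g_1<g_2$,
and let $H$ be the sum of one fiber of each projection. Consider
$E=F\boxtimes L$, where $F$ is stable of rank $2$ and degree $0$ on
$C_1$, and $L\in\operatorname{Pic}^0(C_2)$. An invertible subsheaf of
$E$ has negative degree on a general $C_1\times\{y\}$ and non-positive
degree on a general $\{x\}\times C_2$. So $E$ is $H$-stable. These
bundles are pairwise non-isomorphic and form an irreducible family of
dimension $4g_1-3+g_2$. By the K\"unneth formula, this number equals
$h^1(E^*\otimes E)$, the dimension of the tangent space at $E$. Hence
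$M_{X,H}(2;0,0)$ has a component of dimension $4g_1-3+g_2$. By symmetry
it has a larger one, of dimension $4g_2-3+g_1$.

Twisting by $mH$ with $m\gg0$ gives an isomorphic moduli space $M$
whose bundles have no higher cohomology. For $k=\chi$, the locus $W^k$
is supported on all of $M$. It thus has a component of dimension less
than $\dim M=\dim M-k(k-\chi)$.
\end{example}

The last example shows that $W^k\ne M$ does not suffice in (iii), even
if $M$ has pure dimension.

\begin{example}
Let $M=M_{\PP^3}(2;2,4)$, the twist by $\cO(1)$ of $M_{\PP^3}(2;0,3)$.
By \cite{ES} (see also \cite{JMT}; \S7), it has exactly two components
$M'$ and $M''$, both non-singular of dimension $21$. Their points are
the cohomology bundles of monads
\[ \cO^3\to\cO(1)^8\to\cO(2)^3 \quad\text{and}\quad
\cO(-1)\to\cO\oplus\cO(1)^2\oplus\cO(2)\xrightarrow{\ \beta\ }\cO(3), \]
respectively. The monads give $H^2(E)=H^3(E)=0$ for all $E\in M$, and
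$\chi=-1$. By \cite{HH}, each twist of a general instanton bundle has
at most one non-zero cohomology group. So a general $E\in M'$ has
$h^0(E)=0$, and $W^1\ne M$.

For $E\in M''$ write $\beta=(f,q_1,q_2,l)$, with forms of degrees
$3,2,2,1$. They have no common zero, so $l\ne0$. Then $(0,l,0,-q_1)$
and $(0,0,l,-q_2)$ are independent elements of
$H^0(\ker\beta)=H^0(E)$. The non-singular open subscheme
$M\setminus M'$ is therefore contained in $\Supp(W^2)$. As it is
reduced, $W^1$ coincides with $M$ on it. We conclude that
$W^2\not\subset\Sing(W^1)$.
\end{example}

\end{document}
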